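\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\renewcommand{\phi}{\varphi}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\ang}[1]{\langle{#1}\rangle}

\title{On birational solidity for finite groups of toric automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group of automorphisms of an $n$-dimensional torus $T$, acting irreducibly on the rational character space. Cheltsov, Dubouloz and Kishimoto showed that $T$ is $G$-solid once $G$ contains sufficiently many translations. We make this effective in every dimension and every characteristic: $16^nn!$ translations suffice. In characteristic zero this bound is optimal up to a factor exponential in $n$. Under the same hypothesis we determine all $G$-Mori fibre spaces birational to $T$. We also give an application to conjugacy in the Cremona group.
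\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field, and let $G$ be a finite group acting faithfully on a rational $k$-variety $X$. One says that $X$ is \emph{$G$-solid} if it is not $G$-birational to a $G$-Mori fibre space over a base of positive dimension. Deciding whether $X$ is $G$-solid, and listing the $G$-Mori fibre spaces birational to it, are basic steps in the classification of finite subgroups of the Cremona group; see \cite{DI} for surfaces and \cite{Pro} for a survey.

Toric varieties are a natural source of examples in all dimensions. Let $T$ be a torus of dimension $n\geq 2$ with cocharacter lattice $N$. The automorphism group of the variety $T$ is $\on{Aut}(T)=T(k)\rtimes\on{GL}(N)$. For a subgroup $G$ of $\on{Aut}(T)$, we set $A:=G\cap T(k)$ and denote by $W$ the image of $G$ in $\on{GL}(N)$. We call $G$ \emph{irreducible} if $N_\Q$ is an irreducible representation of $W$.

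Working over $\mathbb C$, Cheltsov, Dubouloz and Kishimoto \cite{CDK} showed that irreducibility is the criterion for solidity when $G$ contains all translations. They also showed that it remains so for finite $G$, provided that $A$ is large enough. They gave an explicit bound in dimension three, but not in general. Further explicit results are known for threefolds: Cheltsov and Sarikyan \cite{CS} treated all finite groups acting on $\P^3$, and Stor \cite{Stor} proved superrigidity of $(\P^1)^3$ for large toric groups. For the related question of $G$-birational rigidity of $\P^n$, see \cite{CMS}.

This leaves the problem of how large $A$ has to be. To our knowledge, no explicit bound has appeared in the literature for any $n\geq 4$. We give one for all $n$, and show that it has the correct order of growth.

Call a $W$-orbit $O\subseteq N\setminus\{0\}$ \emph{minimal} if $\on{conv}(O)\cap N=O\cup\{0\}$. Let $X_O\supseteq T$ be the toric variety whose fan consists of the cones over the proper faces of $\on{conv}(O)$. We write $T[d]$ for the $d$-torsion subgroup of $T$, where $d$ is always assumed to be invertible in $k$.

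\begin{thm}\label{main}
Let $G$ be a finite irreducible subgroup of $\on{Aut}(T)$. Assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item\label{h1} $|A|\geq 16^nn!$;
\item\label{h2} $T[d]\subseteq G$ for some $d\geq 2n+2$;
\item\label{h3} $-1\in W$ and $T[d]\subseteq G$ for some $d\geq 4$.
\end{enumerate}
Then:
\begin{enumerate}[label=(\alph*)]
\item\label{main1} $T$ is $G$-solid.
\item\label{main2} The $G$-Mori fibre spaces that are $G$-birational to $T$ are exactly the toric Fano varieties $X_O$, where $O$ is a minimal orbit. Moreover, every $G$-birational map from $T$ to a $G$-Mori fibre space $Y$ extends to an isomorphism $X_O\to Y$ for some minimal orbit $O$.
\end{enumerate}
\end{thm}

Thus the $G$-birational models of $T$ can be read off from the lattice. We carry this out for monomial groups acting on $\P^n$ and for root lattices. The first case also shows that the bounds are of the right size.

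\begin{thm}\label{examples}
Let $G=T[d]\rtimes S_{n+1}\subseteq\on{PGL}_{n+1}(k)$, where $T$ is the diagonal torus.
\begin{enumerate}[label=(\alph*)]
\item\label{ex1} If $\on{char}k=0$ and $d\leq n/2$, then $\P^n$ is not $G$-solid.
\item\label{ex2} If $d\geq 2n+2$, then $\P^n$ is $G$-solid. The $G$-Mori fibre spaces birational to it are $X_{O_1},\dots,X_{O_n}$, where $O_j$ is the set of sums of $j$ distinct ray generators of the fan of $\P^n$.
\end{enumerate}
Let instead $N$ be the root lattice of an irreducible reduced root system of rank $n\geq2$ with Weyl group $W$, and let $G=T[d]\rtimes W$.
\begin{enumerate}[label=(\alph*),start=3]
\item\label{ex3} Assume that $d\geq 2n+2$, or that $-1\in W$ and $d\geq 4$. If $O$ is the set of roots of minimal length, then $X_O$ is $G$-birationally superrigid.
\end{enumerate}
\end{thm}

In characteristic zero, let $b_n$ be the least integer such that $T$ is $G$-solid for every finite irreducible $G$ with $|A|\geq b_n$. The two theorems give
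\[\lfloor n/2\rfloor^n<b_n\leq 16^nn!,\]
so $b_n^{1/n}$ grows linearly in $n$. Likewise, the bound $2n+2$ in \ref{h2} is optimal up to a factor of $4$. We do not determine the exact thresholds.

The proof of Theorem \ref{main} uses neither resolution of singularities nor the minimal model program. In particular, the characteristic of $k$ may divide $|G|$. We follow the Noether--Fano method; see \cite{Corti}. The threshold of a linear system is computed from its Newton polytope, as in the theory of the Fine interior \cite{Reid,Bat}. All maximal centres are then excluded at once by an estimate for Laurent polynomials (Lemma \ref{cartier}). Its proof is the argument by which Hara and Watanabe \cite{HW} showed that $F$-pure pairs are log canonical, applied to the standard Frobenius splitting of a torus. The estimate is a toric counterpart of the bounds of Ein and Lazarsfeld \cite{EL} for singularities of divisors on abelian varieties.

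In Section \ref{cremona} we apply Theorem \ref{main} to the linearization and conjugacy problems in the Cremona group.

\section{Preliminaries}

A \emph{$G$-Mori fibre space} is a $G$-equivariant contraction $\pi\colon Y\to Z$ of normal projective $G$-varieties with $\dim Z<\dim Y$, such that $Y$ is terminal, $G$-invariant Weil divisors on $Y$ are $\Q$-Cartier, $-K_Y$ is $\pi$-ample, and the invariant relative Picard number is one. When $Z$ is a point, this means that $Y$ is a terminal Fano variety with $\on{rk}\on{Cl}(Y)^G=1$. Such a $Y$ is \emph{$G$-birationally superrigid} if every $G$-birational map from $Y$ to a $G$-Mori fibre space is an isomorphism. In any characteristic, $Y$ is called terminal if $K_Y$ is $\Q$-Cartier and every exceptional divisor on a normal birational model over $Y$ has positive discrepancy.

Let $M$ be the lattice dual to $N$, so that $T=\on{Spec}k[M]$. We write $\chi^m$ for the character corresponding to $m\in M$, and $\on{supp}(f)\subseteq M$ for the set of exponents of $f\in k[M]$. Fix coordinates $x_1,\dots,x_n$ on $T$ and set
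\[\omega:=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}.\]

By a \emph{divisorial valuation} we mean a valuation $v=\on{ord}_E$ of $k(T)$, where $E$ is a prime divisor on a normal variety birational to $T$. We define $r_v\in N$ and $\ell(v)\in\Z$ by
\[\ang{m,r_v}=v(\chi^m),\qquad \ell(v):=1+\on{ord}_E(\omega).\]
Since $\omega$ is logarithmic, $\ell(v)\geq 0$. If $r_v=0$, then $v$ has a centre on the smooth variety $T$. In this case $\ell(v)=1$ if $v$ is given by a prime divisor of $T$, and $\ell(v)\geq 2$ otherwise. Every primitive $r\in N$ defines a toric divisorial valuation $v_r$, which satisfies
\[v_r(f)=\min_{m\in\on{supp}(f)}\ang{m,r},\qquad \ell(v_r)=0.\]

From now on, $G$ is a finite irreducible subgroup of $\on{Aut}(T)$. We set
\[\Lambda:=\{m\in M:\chi^m|_A=1\}.\]
This is a $W$-stable sublattice of $M$ of index $|A|$, and $|A|$ is invertible in $k$. A Laurent polynomial is an eigenvector of $A$ if and only if its support lies in a single coset of $\Lambda$.

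Let $O\subseteq N\setminus\{0\}$ be a $W$-orbit. Since $G$ is irreducible and $n\geq2$, the elements of $O$ span $N_\R$ and their sum is zero. Hence
\[P_O:=\{m\in M_\R:\ang{m,r}\geq-1\text{ for all }r\in O\}\]
is a polytope containing $0$ in its interior. It is $W$-stable, so its centroid is $0$. If $m\in M$ lies in the interior of $P_O$, then the integers $\ang{m,r}$, $r\in O$, are non-negative and have sum zero, so $m=0$.

\begin{lemma}\label{lattice}
Each of the assumptions \ref{h1}, \ref{h2}, \ref{h3} of Theorem \ref{main} implies that
\begin{equation}\label{sparse}
\Lambda\cap\on{int}\bigl(2(P_O-P_O)\bigr)=\{0\}\quad\text{for every $W$-orbit }O\subseteq N\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
Set $P:=P_O$, and suppose that $0\neq m\in\Lambda$ lies in the interior of $2(P-P)$.

\ref{h1}. Normalize volumes so that $M$ has covolume one. By irreducibility, the orbit $Wm\subseteq\Lambda$ contains a basis $m_1,\dots,m_n$ of $M_\Q$. The convex hull of the $\pm m_i$ lies in $2(P-P)$, so
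\[|A|\leq|\det(m_1,\dots,m_n)|=\frac{n!}{2^n}\on{vol}\bigl(\on{conv}(\pm m_i)\bigr)\leq n!\on{vol}(P-P).\]
The Rogers--Shephard inequality \cite{RS} says that $\on{vol}(P-P)\leq\binom{2n}{n}\on{vol}(P)$. Since $P$ has centroid $0$, the Milman--Pajor inequality \cite{MP} gives $\on{vol}(P)\leq2^n\on{vol}(P\cap-P)$. Finally, $\on{vol}(P\cap-P)\leq2^n$ by Minkowski's theorem, because $0$ is the only interior lattice point of $P$. Thus $|A|\leq\binom{2n}{n}4^nn!<16^nn!$, a contradiction.

\ref{h2}. A convex body with centroid $0$ satisfies $-P\subseteq nP$. Hence every $r\in O$ takes values in $[-1,n]$ on $P$, and so $|\ang{m,r}|<2n+2\leq d$. As $\Lambda\subseteq dM$, we get $\ang{m,r}=0$ for all $r\in O$. This contradicts $m\neq0$.

\ref{h3}. Here $O=-O$, so every $r\in O$ takes values in $[-1,1]$ on $P$. Then $|\ang{m,r}|<4\leq d$, and we conclude as before.
\end{proof}

\begin{lemma}\label{models}
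\begin{enumerate}[label=(\alph*)]
\item\label{models1} Let $O$ be a $W$-orbit of primitive vectors. Then $X_O$ is a $G$-Mori fibre space over a point if and only if $O$ is minimal.
\item\label{models2} Minimal orbits exist, and they consist of primitive vectors.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{models1}. The fan of $X_O$ is $W$-stable, so the action of $G$ extends to $X_O$. All elements of $O$ are vertices of $\on{conv}(O)$, hence they are the ray generators of the fan. The boundary $X_O\setminus T$ is an ample $\Q$-Cartier anticanonical divisor, with polytope $P_O$. The exact sequence
\[0\to M\to\Z^O\to\on{Cl}(X_O)\to0\]
shows that $\on{rk}\on{Cl}(X_O)^G=1$. By the toric criterion for terminal singularities \cite{Reid}, $X_O$ is terminal if and only if the only lattice points of $\on{conv}(O)$ are its vertices and the origin.

\ref{models2}. Fix a $W$-invariant Euclidean norm. The orbit of a shortest non-zero vector of $N$ is minimal, because the other points of its convex hull are strictly shorter. If $jr\in O$ with $r\in N$ and $j\geq2$, then $r$ is a non-zero interior point of $\on{conv}(O)$, so $O$ is not minimal.
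\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with a bound for the order of vanishing of an eigenvector of $A$.

\begin{lemma}\label{cartier}
Let $Q\subseteq M_\R$ be a polytope, and let $c>0$ be such that $\Lambda\cap c(Q-Q)=\{0\}$. Let $f\in k[M]$ be a non-zero eigenvector of $A$ with $\on{supp}(f)\subseteq Q$. Then every divisorial valuation $v$ satisfies
\[v(f)\leq\min_{m\in\on{supp}(f)}\ang{m,r_v}+\frac{\ell(v)}{c}.\]
\end{lemma}

\begin{proof}
The minimum is attained at a vertex of the Newton polytope of $f$. Divide $f$ by the corresponding term. It is then enough to prove the following statement: if $f$ has constant term $1$, the origin is a vertex of its Newton polytope, and $\on{supp}(f)\subseteq\Lambda\cap(Q-Q)$, then
\begin{equation}\label{normalized}
c\cdot v(f)\leq\ell(v)\quad\text{for every divisorial valuation }v=\on{ord}_E.
\end{equation}

Assume first that $\on{char}k=p>0$. Let $C$ be the Cartier operator on rational $n$-forms; see \cite[\S1.3]{BK}. It is additive, it satisfies $C(g^p\eta)=gC(\eta)$, and it preserves regular forms on every smooth model of $k(T)$. Moreover, $C(\chi^m\omega)$ equals $\chi^{m/p}\omega$ if $m\in pM$, and is zero otherwise. Let $q=p^e$. A normal variety is smooth at the generic point of $E$. Writing a non-zero form $\eta$ as a $q$-th power of a power of a uniformizer times a regular form, we get
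\begin{equation}\label{order}
\on{ord}_E(C^e\eta)\geq\lfloor\on{ord}_E(\eta)/q\rfloor.
\end{equation}

Set $j:=\lfloor cq\rfloor$. Since the origin is a vertex, $f^j$ has constant term $1$. Its support lies in $\Lambda\cap cq(Q-Q)$. As $[M:\Lambda]$ is prime to $p$, we have $\Lambda\cap qM=q\Lambda$. Therefore, if $m\in\on{supp}(f^j)$ belongs to $qM$, then $m/q\in\Lambda\cap c(Q-Q)=\{0\}$. It follows that
\[C^e(f^j\omega)=\omega.\]
Now (\ref{order}) yields
\[\ell(v)>\frac{j\cdot v(f)+\ell(v)-1}{q},\]
and (\ref{normalized}) follows by letting $e\to\infty$.

Assume now that $\on{char}k=0$. Choose a smooth affine neighbourhood $U$ of the generic point of $E$. After shrinking $U$, we may assume that $E$ is smooth and defined by a function $z$, that $U\setminus E$ is an open subset of $T$, and that
\[f=z^{v(f)}u,\qquad\omega=z^{\ell(v)-1}\omega_0,\]
where $u$ is a unit on $U$ and $\omega_0$ generates $\Omega^n_U$. These data are defined over a finitely generated subring $R\subseteq k$ containing $1/|A|$. On the geometric fibre over a general closed point of $\on{Spec}R$, both $U$ and $E$ remain smooth and irreducible, and all the above conditions persist. We obtain a divisorial valuation in characteristic prime to $|A|$ with the same values of $v(f)$ and $\ell(v)$. The reduction of $f$ satisfies the hypotheses of (\ref{normalized}), so the previous case applies.
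\end{proof}

Next we consider linear systems. Let $V\subseteq k(T)$ be a $k$-subspace of finite dimension at least $2$. We say that $V$ defines a \emph{$G$-invariant mobile system} if for every $g\in G$ there exists $u_g\in k(T)^\times$ such that $g(V)=u_gV$. After multiplying $V$ by a rational function, we may assume that $V\subseteq k[M]$ and that the elements of $V$ have no common non-unit factor. We then call $V$ \emph{normalized}. In this case every $u_g$ is a unit of $k[M]$, that is, a scalar multiple of a character $\chi^{m_g}$.

Let $V$ be normalized, and let $Q$ be the convex hull of the supports of its elements. If $w\in W$ is the image of $g$, then $wQ=Q+m_g$. This has two consequences. First, $m_g=0$ for $g\in A$. Hence $V$ is $A$-stable, and so it is spanned by eigenvectors of $A$. Second, if $b\in M_\Q$ is the average of the vertices of $Q$, then $Q-b$ is $W$-stable. Since $Q$ is not a point and $G$ is irreducible, $Q-b$ is $n$-dimensional and contains $0$ in its interior.

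For $r\in N$ and for a divisorial valuation $v$, we define
\[h(r):=-\min_{m\in Q}\ang{m-b,r},\qquad\mu(v):=\min_{0\neq f\in V}v(f)-\ang{b,r_v}.\]
The function $h$ is $W$-invariant, and it attains a positive rational minimum on $N\setminus\{0\}$. Denote this minimum by $1/t$, and fix a $W$-orbit $O$ on which it is attained. The elements of $O$ are primitive. We have $\mu(v)=0$ if $v$ is given by a prime divisor of $T$, and $\mu(v_r)=-1/t$ for $r\in O$.

\begin{prop}\label{canonical}
Assume (\ref{sparse}), and let $V$ be a normalized subspace defining a $G$-invariant mobile system. Then
\[\delta(v):=\ell(v)-1-t\mu(v)\geq0\]
for every divisorial valuation $v$. Equality holds if $v$ is given by a prime divisor of $T$, or if $v=v_r$ with $r\in O$.
\end{prop}

\begin{proof}
The two cases of equality follow from the values of $\ell$ and $\mu$ recorded above.

By the definition of $t$, we have $t(Q-b)\subseteq P_O$. If $0<c<2t$, then $c(Q-Q)$ lies in the interior of $2(P_O-P_O)$, so $\Lambda\cap c(Q-Q)=\{0\}$. Given $v$, choose an eigenvector $f\in V$ of $A$ whose support contains a point of $Q$ at which $r_v$ is minimal. Applying Lemma \ref{cartier} to $f$ and letting $c\to2t$, we obtain
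\[\mu(v)\leq-h(r_v)+\frac{\ell(v)}{2t},\]
that is,
\[\delta(v)\geq\frac{\ell(v)}{2}-1+t\,h(r_v).\]
If $r_v\neq0$, then $t\,h(r_v)\geq1$ and $\ell(v)\geq0$, so $\delta(v)\geq0$. If $r_v=0$ and $v$ is not given by a prime divisor of $T$, then $\ell(v)\geq2$, and again $\delta(v)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (\ref{sparse}) holds by Lemma \ref{lattice}. Let $\pi\colon Y\to Z$ be a $G$-Mori fibre space, and identify $k(Y)$ with $k(T)$ by means of a given $G$-birational map $T\dashrightarrow Y$. We take $K_Y:=\on{div}(\omega)$.

Choose an integer $a>0$ and an ample Cartier divisor $H$ on $Z$ with $G$-invariant class, such that $-aK_Y+\pi^*H$ is a very ample Cartier divisor. (If $Z$ is a point, then $H=0$.) For any divisor $L$ in this class, $V:=H^0(Y,L)\subseteq k(T)$ defines a $G$-invariant mobile system. We choose $L$ so that $V$ is normalized, and we use the notation $b,\mu,t,O,\delta$ introduced above. Set
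\[L_0:=L+\on{div}(\chi^b)\sim_\Q-aK_Y+\pi^*H,\]
where $\on{div}(\chi^b)$ is defined for $b\in M_\Q$ by linearity. Since $|L|$ is base point free, the pullback of $L_0$ to any model over $Y$ has coefficient $-\mu(v)$ along the divisor of $v$.

\ref{main1}. By Proposition \ref{canonical}, the $\Q$-Cartier divisor
\[D:=K_Y+tL_0=\sum_{E\subseteq Y}\delta(\on{ord}_E)\,E\]
is effective. Let $\Gamma$ be a complete curve in a fibre of $\pi$ which is not contained in the support of $D$. Then $0\leq D\cdot\Gamma=(ta-1)(-K_Y\cdot\Gamma)$, hence $ta\geq1$.

Now let
\[D':=K_Y+\tfrac1aL_0\sim_\Q\tfrac1a\pi^*H.\]
Let $s>0$ be sufficiently large and divisible, and let $0\neq f\in H^0(Y,sD')$; such an $f$ exists because $H$ is ample. Pull back the effective divisor $\on{div}(f)+sD'$ to models over $Y$. Since the discrepancies of $Y$ are non-negative, we get
\[v(f)+s\Bigl(\ell(v)-1-\frac{\mu(v)}{a}\Bigr)\geq0\]
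for every divisorial valuation $v$. Applying this to the prime divisors of $T$ shows that $f\in k[M]$. Applying it to $v_r$ gives
\[\ang{m,r}\geq s\Bigl(1-\frac1{ta}\Bigr)\geq0\qquad\text{for all }m\in\on{supp}(f),\ r\in O.\]
The elements of $O$ span $N_\R$ and have sum zero. It follows that $ta=1$ and that $f$ is constant. Thus $h^0(Z,\frac saH)=1$ for all sufficiently large and divisible $s$, and so $Z$ is a point.

\ref{main2}. We now know that $D=D'\sim_\Q0$. As $D$ is effective, $D=0$, that is, $K_Y=-tL_0$. Hence $\delta(v)$ is the discrepancy of $v$ with respect to $Y$. Since $Y$ is terminal, every $v$ with $\delta(v)=0$ is given by a prime divisor of $Y$. By Proposition \ref{canonical}, all prime divisors of $T$, as well as the $v_r$ for $r\in O$, appear on $Y$.

Let $\mathcal E$ be the finite $G$-set of prime divisors of $Y$ that are not divisors of $T$. The ring $k[M]$ is factorial and $k[M]^\times/k^\times=M$, so we have an exact sequence of $G$-modules
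\[0\to M\to\Z^{\mathcal E}\to\on{Cl}(Y)\to0.\]
Since $M^G=0$ and $\on{rk}\on{Cl}(Y)^G=1$, the group $G$ acts transitively on $\mathcal E$. Therefore $\mathcal E$ consists exactly of the divisors of the $v_r$, $r\in O$, and $-K_Y$ is their sum. Consequently
\[H^0(Y,-sK_Y)=\bigoplus_{m\in sP_O\cap M}k\chi^m=H^0(X_O,-sK_{X_O})\]
as subspaces of $k(T)$, for every $s\geq0$. Both anticanonical divisors are ample, so the given map $T\dashrightarrow Y$ extends to an isomorphism $X_O\to Y$. By Lemma \ref{models}, the orbit $O$ is minimal, and conversely every minimal orbit gives a $G$-Mori fibre space.
\end{proof}

\section{Proof of Theorem \ref{examples}}

When $W$ is a Weyl group, there are few candidates for minimal orbits. Recall that a non-zero weight $r$ of a root system is \emph{minuscule} if $|\ang{r,\alpha^\vee}|\leq1$ for every root $\alpha$, and that a minuscule weight never belongs to the root lattice.

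\begin{lemma}\label{weyl}
Let $W$ be the Weyl group of an irreducible reduced root system, and assume that $N$ lies between the root lattice and the weight lattice. Then a minimal orbit consists either of minuscule weights or of the roots of minimal length.
\end{lemma}

\begin{proof}
Let $r$ belong to a minimal orbit, and suppose that $\ang{r,\alpha^\vee}\geq2$ for some root $\alpha$. Then $r-\alpha\in N$ lies in the open segment between $r$ and $s_\alpha(r)$, so it is shorter than $r$. By minimality, $r=\alpha$. If $r$ were not of minimal length, there would be a shorter root $\beta$ with $\ang{r,\beta^\vee}\geq2$, and the same argument would give $r=\beta$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
\ref{ex1}. Consider the pencil of $G$-invariant hypersurfaces
\[(x_0^d+\dots+x_n^d)^2+\lambda(x_0^{2d}+\dots+x_n^{2d})=0.\]
A general member is smooth outside the base locus, by Bertini's theorem. At a base point the differential of the first summand vanishes and that of the second does not, so a general member is smooth everywhere. Its degree is $2d\leq n$, hence it is a Fano variety.

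Resolving the pencil equivariantly, we obtain a $G$-invariant morphism $X\to\P^1$ whose general fibre is uniruled. The $G$-equivariant minimal model program over $\P^1$ then ends with a $G$-Mori fibre space $Y\to Z$ over $\P^1$; see \cite{BCHM} and \cite{Pro}. Since $Z$ dominates $\P^1$, it is not a point.

\ref{ex2}. We have $N=\Z^{n+1}/\Z(1,\dots,1)$, which is the weight lattice of type $A_n$. Let $e_0,\dots,e_n$ be the images of the standard basis vectors. The orbits of minuscule weights are $O_1,\dots,O_n$. By Theorem \ref{main} and Lemma \ref{weyl}, it suffices to show that these are minimal and that the orbit of roots is not.

A point of $\on{conv}(O_j)$ is represented by some $y\in[0,1]^{n+1}$ with $\sum y_i=j$. It belongs to $N$ if and only if all differences $y_i-y_{i'}$ are integers. In that case, either all the $y_i$ are equal and the point is $0$, or they all lie in $\{0,1\}$ and the point belongs to $O_j$. Thus $O_j$ is minimal. On the other hand,
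\[e_0=\frac1{n+1}\sum_{i=1}^n(e_0-e_i)\]
is a non-zero lattice point in the interior of the convex hull of the roots.

\ref{ex3}. The root lattice contains no minuscule weight. By Lemmas \ref{models}\ref{models2} and \ref{weyl}, the roots of minimal length form the unique minimal orbit. The conclusion follows from Theorem \ref{main}\ref{main2}.
\end{proof}

In \ref{ex2}, the standard Cremona involution normalizes $G$ and identifies $X_{O_j}$ with $X_{O_{n+1-j}}$. Since $\on{rk}\on{Cl}(X_{O_j})=\binom{n+1}{j}-n$, exactly $\lceil n/2\rceil$ non-isomorphic varieties occur.

\section{Application to the Cremona group}\label{cremona}

We identify the Cremona group $\on{Cr}_n(k)$ with the group of birational self-maps of $T$, so that it contains $\on{Aut}(T)$. For the groups considered in Theorem \ref{main}, the linearization and conjugacy problems reduce to questions about $\on{Aut}(T)$.

\begin{prop}\label{conjugacy}
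Let $G$ be as in Theorem \ref{main}.
\begin{enumerate}[label=(\alph*)]
\item\label{conj1} The group $G$ is conjugate in $\on{Cr}_n(k)$ to a subgroup of $\on{PGL}_{n+1}(k)$ if and only if $N$ is generated by a $W$-orbit of cardinality $n+1$.
\item\label{conj2} Let $\phi\in\on{Cr}_n(k)$, and assume that $\phi G\phi^{-1}$ is an irreducible subgroup of $\on{Aut}(T)$. Then $\phi\in\on{Aut}(T)$. In particular, the normalizer of $G$ in $\on{Cr}_n(k)$ is contained in $\on{Aut}(T)$.
\end{enumerate}
\end{prop}

\begin{proof}
\ref{conj1}. For any action of $G$, the space $\P^n$ is a $G$-Mori fibre space. If $G$ is conjugate to a subgroup of $\on{PGL}_{n+1}(k)$, then Theorem \ref{main}\ref{main2} gives $X_O\cong\P^n$ for some minimal orbit $O$. Hence $O$ has $n+1$ elements and generates $N$. Conversely, the elements of such an orbit have sum zero, so they are the ray generators of a $W$-stable fan of $\P^n$.

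\ref{conj2}. By Lemma \ref{models}\ref{models2}, there exists a minimal orbit $O'$ for the group $\phi G\phi^{-1}$. By Theorem \ref{main}\ref{main2}, $\phi$ extends to an equivariant isomorphism $X_O\to X_{O'}$ for some $O$. Let $B$ be the toric boundary of $X_O$. The preimage of the toric boundary of $X_{O'}$ is a $G$-invariant anticanonical divisor. It is therefore of the form $B+\on{div}(f)$, where $f\in k[M]$ is an eigenvector of $G$ with support in $P_O$.

The difference of any two exponents of $f$ belongs to $\Lambda\cap(P_O-P_O)$, which is zero by (\ref{sparse}). Hence $f$ is a monomial. Its exponent is fixed by $W$, so $f$ is constant. Thus $\phi$ identifies the two boundaries, and it restricts to an automorphism of $T$.
\end{proof}

\end{document}
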